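\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Fluctuation Averaging\\ for Resolvents of Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
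\maketitle

\begin{abstract}
Erd\H{o}s, Knowles and Yau proved that a weighted average of a monomial in the resolvent entries of a random band matrix is smaller than its summands, by a factor that can be read off from the graph of the monomial. We give a short, self-contained proof of this theorem, for all graphs, weights, variance profiles and spectral parameters. The main step is a bound on the expectation of a single monomial, proved by induction on the number of its chain indices. The rest consists of a block inversion and two counting arguments. For real symmetric and complex Hermitian matrices we recover the original bound. We also treat arbitrary complex entries, where we show that the bound has to depend on the moments $\E h_{ij}^2$.
\end{abstract}

\section{Introduction}

Consider an $N\times N$ Hermitian matrix $H=(h_{ij})$ with independent centred entries on and above the diagonal, whose variances form a stochastic matrix $S$. Its resolvent $G=(H-z)^{-1}$ is typically close to $m$ times the identity, where $m$ is the Stieltjes transform of the semicircle law. Suppose that all entries of $G-m$ are bounded by a small parameter $\Psi$. Then the summands of
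\begin{equation}\label{intro}
\frac1N\sum_{a\ne\mu}G_{\mu a}G_{a\mu}
\qquad\text{and}\qquad
\frac1N\sum_{a\ne\mu}Q_a|G_{\mu a}|^2
\end{equation}
are bounded by $\Psi^2$. Here $Q_a$ subtracts the expectation over row and column $a$. In the regime relevant to applications, the averages themselves are bounded by $\Psi^3$ and $\Psi^4$ respectively. This effect is known as fluctuation averaging.

Estimates of this kind originate in work on the local semicircle law \cite{EYY2,EYY3,EKYY1}, where one factor $\Psi$ is gained from an operator $Q_a$. Simpler proofs of that gain were given in \cite{PY} and \cite[Appendix B]{EKYY4}. The general result, for any monomial and any number of averaged indices, is due to Erd\H{o}s, Knowles and Yau \cite[Theorem 4.8]{EKY}. It identifies a second gain, which comes from the so-called charged vertices, and it was applied to quantum diffusion in \cite{EKYY3}. He and Marcozzi \cite{HM} later found a short route to that application which bypasses the theorem. Yang and Yin \cite{YY} obtained sharper bounds on averages like the second one in \eqref{intro}, by a more elaborate graphical expansion. For general monomials we know of no proof other than the original one.

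That proof has two parts. The first gives high-probability bounds on averages of chains $G_{\mu a_1}G_{a_1a_2}\cdots G_{a_n\nu}$. It is an induction on the length that alternates between high-moment expansions and self-consistent equations, and it is then repeated for closed chains. The second part expands the moments of a general average through several successive families of graphs. Further arguments deal with diagonal entries and coinciding indices.

Our proof rests on two changes. First, we bound only the \emph{expectation} of a monomial with \emph{fixed} indices, but we do so for all monomials at once. The claim is that each index which occurs exactly twice, with the same conjugation, yields a gain. A self-consistent equation in one such index has as its main error terms monomials of higher degree in which all the other such indices survive. Induction on the number of these indices therefore closes directly, with no concentration estimate. Second, we remove all rows labelled by the indices of a high moment in a single step, using one Schur complement. Diagonal and off-diagonal entries then have the same expansion, and a single count covers all coincidences among the new summation indices.

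Several ingredients are taken from earlier work. The notion of charge, the self-consistent equation governed by $1-m^2S$, the observation that pairing the legs of a charged vertex creates a chain vertex, and the compensation of coinciding indices by the weights all come from \cite{EKY}. We count lone labels as in \cite[Appendix B]{EKYY4}. Block inversion is standard; in the present context compare \cite[Section 7]{PY}. Our inductive step is close to the weight and $GG$ expansions of Yang, Yau and Yin \cite[Lemmas 3.5 and 3.14]{YYY}, who invert $1-m^2S$ at one vertex of an arbitrary graph for Gaussian matrices. Expanding expectations of resolvent monomials into terms of higher degree is also the method by which Schnelli and Xu \cite{SX} treat unmatched indices. No result of these papers is used in the proofs of our theorems.

The paper is organized as follows. Section \ref{sec:setup} describes the model, and Section \ref{sec:tools} contains examples and the two expansions that we need. The theorem is stated in Section \ref{sec:main}. Its proof is outlined in Section \ref{sec:outline} and given in Sections \ref{sec:chains}--\ref{sec:moments}. Section \ref{sec:variant} treats a variant for partial expectations. The appendix contains a counterexample concerning general complex entries.

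\section{Setup}\label{sec:setup}

Let $H=H^*$ be an $N\times N$ random matrix whose entries $(h_{ij}:i\le j)$ are independent and centred. Put
\[
s_{ij}:=\E|h_{ij}|^2,\qquad r_{ij}:=\E h_{ij}^2,\qquad M:=\frac1{\max_{i,j}s_{ij}},
\]
and $S:=(s_{ij})$, $R:=(r_{ij})$. Note that $|r_{ij}|\le s_{ij}\le M^{-1}$. As in \cite{EKY}, we assume that there are constants $\delta>0$ and $C_p$ such that
\begin{equation}\label{model}
\sum_j s_{ij}=1,\qquad N^\delta\le M\le N,\qquad \|h_{ij}\|_p\le C_p\,s_{ij}^{1/2}\quad(p\ge1),
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\P)$.

Fix $\gamma>0$. The spectral parameter $z=E+\ii\eta$ ranges over a possibly $N$-dependent subset of $\{|E|\le10,\ M^{-1+\gamma}\le\eta\le10\}$. Let $m$ be the solution of
\begin{equation}\label{m}
m+m^{-1}+z=0,\qquad \im m>0.
\end{equation}
The imaginary part of this equation gives $|m|<1$, and hence $|m|^{-1}\le|z|+1\le16$. We write
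\[
G:=(H-z)^{-1},\qquad \cG:=G-m,\qquad \Lambda:=\max_{i,j}|\cG_{ij}|.
\]

\begin{definition}[Minors and partial expectations]
For $T\subset\{1,\dots,N\}$, let $G^{(T)}$ be the resolvent of $H^{(T)}:=(h_{ij})_{i,j\notin T}$, and let $\cG^{(T)}:=G^{(T)}-m$. We write $(x)$ for $(\{x\})$. Let $P_a$ denote integration over the entries in row and column $a$, and let $Q_a:=1-P_a$. By independence these operators commute, and we set $P_A:=\prod_{a\in A}P_a$ and $Q_A:=\prod_{a\in A}Q_a$.
\end{definition}

\begin{definition}[Stochastic domination]
For a random variable $X$ and a deterministic $\Theta>0$, the notations $X\prec\Theta$ and $X=O_\prec(\Theta)$ mean that $\P(|X|>N^\varepsilon\Theta)\le N^{-D}$ for all $\varepsilon,D>0$ and $N\ge N_0(\varepsilon,D)$.
\end{definition}

All such bounds are uniform in $z$, in the matrix indices, and in the weights introduced below. The word ``bounded'' means bounded independently of these and of $N$. A deterministic $\Psi=\Psi(N,z)$ is an \emph{admissible control parameter} if $M^{-1/2}\le\Psi\le M^{-c}$ for some constant $c>0$. From now on we assume that
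\begin{equation}\label{hyp}
\Lambda\prec\Psi\qquad\text{for an admissible control parameter }\Psi.
\end{equation}

\section{Examples and ingredients of the proof}\label{sec:tools}

The gain from a charged vertex is measured by a second parameter $\Phi$. Define
\begin{equation}\label{Phi}
\varrho:=\max_{\Sigma\in\{S,R,R^{\top}\}}\bigl\|(1-m^2\Sigma)^{-1}\bigr\|_{\ell^\infty\to\ell^\infty},
\qquad \phi:=\Psi+M^{-1/2}\Psi^{-1},
\qquad \Phi:=\min\{\varrho\phi,1\}.
\end{equation}
Denote by $\varrho_S$ the norm for $\Sigma=S$. Testing on a constant vector gives $\varrho\ge\varrho_S\ge|1-m^2|^{-1}\ge1/2$. Since also $\phi\le2$, we have
\begin{equation}\label{params}
\Psi\le\phi\le2\Phi,\qquad M^{-1/2}\le\Psi\phi\le2\Psi\Phi.
\end{equation}
Three special cases of Theorem \ref{thm:main} are
\begin{equation}\label{examples}
\frac1N\sum_a\cG_{aa}\prec\Psi\Phi,\qquad
\frac1N\sum_{a\ne\mu}G_{\mu a}G_{a\mu}\prec\Psi^2\Phi,\qquad
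\frac1N\sum_{a\ne\mu}Q_a|G_{\mu a}|^2\prec\Psi^3\Phi.
\end{equation}

\subsection{Preliminaries}

Let $T$ be a set of indices of bounded size, and let $G_T:=(G_{ab})_{a,b\in T}$. Define the $T\times T$ matrix $Y$ by
\begin{equation}\label{Y}
Y_{ab}:=\sum_{x,y\notin T}h_{ax}G^{(T)}_{xy}h_{yb}-h_{ab}-m\delta_{ab}.
\end{equation}
Observe that $Y_{ab}$ does not depend on row and column $c$ if $c\in T\setminus\{a,b\}$. The formula for the inverse of a $2\times2$ block matrix, together with \eqref{m}, gives
\begin{equation}\label{block}
(G_T)^{-1}=m^{-1}-Y,\qquad
G^{(T)}_{uv}=G_{uv}-\sum_{a,b\in T}G_{ua}\bigl((G_T)^{-1}\bigr)_{ab}G_{bv}\quad(u,v\notin T).
\end{equation}
For $T=\{x\}$ and $u\ne x$, the off-diagonal blocks of the same formula read
\begin{equation}\label{row}
\frac{G_{xu}}{G_{xx}}=-\sum_{y\ne x}h_{xy}G^{(x)}_{yu},\qquad
\frac{G_{ux}}{G_{xx}}=-\sum_{y\ne x}G^{(x)}_{uy}h_{yx}.
\end{equation}

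All resolvent entries are at most $\eta^{-1}\le N$ in absolute value. By \eqref{model}, \eqref{Y} and \eqref{block}, each moment of $Y_{ab}$ and of $1/G_{xx}$ is therefore at most a power of $N$, and the same will hold for every random variable below. For such a variable $X$ and for $\Theta\ge N^{-C}$,
\begin{equation}\label{moments}
X\prec\Theta\qquad\Longleftrightarrow\qquad \|X\|_p\prec\Theta\ \text{ for each fixed even }p.
\end{equation}
One direction is Markov's inequality, and the other is the Cauchy--Schwarz inequality on the exceptional event. Thus bounds of the form $X\prec\Theta$ may be added and multiplied, and are preserved by $\E$, $P_a$ and $Q_a$. We use these rules without comment.

\begin{lemma}[Path expansions]\label{lem:paths}
We have $Y_{ab}\prec\Psi$. Moreover, for any fixed $K\ge1$,
\begin{align}
\cG_{ab}&=\sum_{n=0}^{K-1}m^{n+2}\sum_{c_1,\dots,c_n\in T}Y_{ac_1}Y_{c_1c_2}\cdots Y_{c_nb}+O_\prec(\Psi^K)&&(a,b\in T),\label{in}\\
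\cG^{(T)}_{uv}&=\sum_{n=0}^{K-1}(-m)^{-n}\sum_{c_1,\dots,c_n\in T}\cG_{uc_1}\cG_{c_1c_2}\cdots\cG_{c_nv}+O_\prec(\Psi^K)&&(u,v\notin T).\label{out}
\end{align}
The terms with $n=0$ are $m^2Y_{ab}$ and $\cG_{uv}$. In particular $\cG^{(T)}_{uv}\prec\Psi$.
\end{lemma}

\begin{proof}
By \eqref{hyp} we have $\|G_T-m\|\prec\Psi\le N^{-c\delta}$. Hence the Neumann series of $(G_T)^{-1}$ in powers of $G_T-m$ may be truncated at order $K$, with an error $O_\prec(\Psi^K)$. Inserting it into the two identities \eqref{block} gives $Y_{ab}\prec\Psi$ and \eqref{out}. The Neumann series of $G_T=m(1-mY)^{-1}$ then gives \eqref{in}.
\end{proof}

\subsection{The mechanism in an example}

This subsection is informal and is not used later. The variance of the last average in \eqref{examples} involves
\[
\E\bigl(Q_a|G_{\mu a}|^2\bigr)\bigl(Q_b|G_{\mu b}|^2\bigr),\qquad a\ne b.
\]
Expand the four resolvent entries by \eqref{in} with $T=\{\mu,a,b\}$. Because of $Q_a$ and $Q_b$, a term vanishes unless both $a$ and $b$ occur as intermediate indices of paths. It therefore has at least six factors $Y$ or $\overline Y$.

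If it has exactly six, then $a$ occurs three times with one conjugation and once with the other. By \eqref{Y}, each occurrence carries an entry $h_{ax}$ or its conjugate, and to leading order the expectation pairs these four entries. One of the two pairs joins occurrences with the same conjugation. Its index $x$ then appears in a product such as $\cG^{(T)}_{ux}\cG^{(T)}_{xv}$, and we shall show that every such index yields a factor $\Phi$. The same happens at $b$, which leads to the bound $\Psi^6\Phi^2$.

\section{General monomials and main result}\label{sec:main}

Let $\Delta$ be a fixed finite directed graph, in which loops and multiple edges are allowed. Its vertex set is the disjoint union of a set $V_s$ of \emph{summation vertices} and a set $V_e$ of \emph{external vertices}. Each edge $e$ has a source $\alpha(e)$, a target $\beta(e)$, and a colour $\xi_e\in\{1,*\}$. The number of edges is denoted by $\deg(\Delta)$. Given indices $\ba=(a_i)_{i\in V_s}$ and $\bmu=(\mu_i)_{i\in V_e}$, write $(u_i)$ for the combined family and set
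\[
\cZ_{\ba}:=\prod_e\cG^{\xi_e}_{u_{\alpha(e)}u_{\beta(e)}},\qquad\text{where}\qquad \cG^1_{xy}:=\cG_{xy},\quad \cG^*_{xy}:=\overline{\cG_{yx}}.
\]

\begin{definition}[Weights]
A function $w(\ba)\ge0$ is a \emph{weight} if, for every splitting $V_s=I\sqcup J$,
\begin{equation}\label{weight}
\max_{\ba_I}\sum_{\ba_J}^{*}w(\ba_I,\ba_J)\le M^{-|I|}.
\end{equation}
The star restricts the sum to families of distinct indices.
\end{definition}

Condition \eqref{weight} is the condition of \cite[Definition 4.4]{EKY} for the partition of $J$ into singletons, so every weight of \cite{EKY} is a weight in our sense. For $F\subset V_s$ we consider the average
\[
X:=\sum_{\ba}^{(\bmu)*}w(\ba)\Bigl[\prod_{i\in F}Q_{a_i}\Bigr]\cZ_{\ba},
\]
in which the indices $a_i$ are distinct from each other and from all $\mu_j$.

\begin{definition}[Charged vertices]\label{def:charged}
For $i\in V_s$, let $q_i$ be the number of edges of colour $1$ at $i$ minus the number of edges of colour $*$ at $i$, loops being counted twice. The vertex $i$ is \emph{charged} if $i\notin F$ and $q_i\ne0$, or if $i\in F$ and $|q_i|\ne2$. The set of charged vertices is denoted by $V_c$.
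\end{definition}

The following statements are Theorems 4.8 and 4.15 of \cite{EKY}.

\begin{theorem}[Averaging theorem]\label{thm:main}
Assume \eqref{model} and \eqref{hyp}. For every graph $\Delta$ and every $F\subset V_s$,
\[
X\prec\Psi^{\deg(\Delta)+|F|}\,\Phi^{|V_c|},
\]
uniformly in $z$, $\bmu$ and the weight $w$.
\end{theorem}

\begin{theorem}[Averaging by partial expectation]\label{thm:variant}
Assume \eqref{model} and \eqref{hyp}, and let $F=\emptyset$. If the indices $a_i$ are distinct from each other and from all $\mu_j$, then
\[
\Bigl[\prod_{i\in V_s}P_{a_i}\Bigr]\cZ_{\ba}\prec\Psi^{\deg(\Delta)}\,\Phi^{|V_c|}.
\]
\end{theorem}

\begin{remark}
In \cite{EKY} the parameter $\Phi$ is defined with $\varrho_S$ in place of $\varrho$, and the proof is carried out in the two classical symmetry classes. In both of them the two definitions give the same theorems. Indeed, for real entries $R=S$ and $\varrho=\varrho_S$. In the complex Hermitian class, where $r_{ij}=0$ for $i\ne j$, the matrix $R$ is diagonal with entries at most $M^{-1}$, so that $\varrho_S\le\varrho\le\max\{\varrho_S,2\}\le4\varrho_S$ for large $N$.

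For other complex entries, \cite[Remark 4.13]{EKY} points out that a self-consistent equation involving $R$ has to be solved. Definition \eqref{Phi} records the resulting dependence on $R$. This dependence cannot be dropped: Appendix \ref{app} shows that with $\varrho_S$ alone the statement is false in that generality.
\end{remark}

\section{Outline of proof}\label{sec:outline}

We work with the values of the indices rather than with the vertices of a graph.

\begin{definition}[Legs, charges and chain indices]
A \emph{monomial in $\cG$} is a formal product of factors $\cG_{uv}$ and $\overline{\cG_{uv}}$, with any coincidences among the indices allowed. Its \emph{degree} is the number of factors. Each factor has two \emph{legs}, one at $u$ and one at $v$. Both legs have sign $+1$ for $\cG_{uv}$ and sign $-1$ for $\overline{\cG_{uv}}$. The \emph{charge} of an index is the sum of the signs of the legs at that index. A \emph{chain index} is an index with exactly two legs, both of the same sign. The same terms apply to monomials in $Y$.
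\end{definition}

If no index of a monomial $Z$ in $\cG$ lies in $T$, we write $Z^{(T)}$ for the result of replacing $\cG$ with $\cG^{(T)}$ in $Z$. The proof of Theorem \ref{thm:main} has three steps. The first extracts a factor $\Phi$ from each chain index.

\begin{proposition}[Chain indices]\label{prop:chain}
Fix integers $d\ge0$ and $k$. Let $Z$ be a monomial in $\cG$ of degree $d$ with at least $k$ chain indices, and let $T$ be a possibly empty set of bounded size that contains no index of $Z$. Then
\[
\E Z^{(T)}\prec\Psi^d\Phi^k.
\]
\end{proposition}

The second step reduces indices of nonzero charge to chain indices.

\begin{proposition}[Charged indices]\label{prop:res}
Fix $p$ and $d$, and let $T$ be a set of bounded size. Let $W_1,\dots,W_p$ be monomials in $Y$ whose product has degree $d$ and has $k$ indices of nonzero charge. Then, for any $A_1,\dots,A_p\subset T$,
\[
\E\prod_{j=1}^pQ_{A_j}W_j\prec\Psi^d\Phi^k.
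\]
\end{proposition}

In the third step we expand $\E|X|^p$ by \eqref{in} and apply Proposition \ref{prop:res} to each term. The operators $Q$ produce a gain only in this last step.

\section{Chain indices: proof of Proposition \ref{prop:chain}}\label{sec:chains}

We use induction on $k$, treating all $d$ and $T$ together. For $k\le0$ the claim follows from Lemma \ref{lem:paths} and $\Phi\le1$. Let $k\ge1$.

Applying \eqref{out} to every factor of $Z$ gives
\begin{equation}\label{remove}
Z^{(T)}=Z+\sum_\omega c_\omega Z_\omega+O_\prec(\Psi^K).
\end{equation}
The sum has a bounded number of terms, with bounded deterministic coefficients. Each $Z_\omega$ is a monomial in $\cG$ of degree greater than $d$ which \emph{has the same legs as $Z$ at every index outside $T$}. In particular it retains the chain indices of $Z$. We take $K=d+k$, so that $\Psi^K\le C\Psi^{d+1}\Phi^{k-1}\le 2C\Psi^d\Phi^k$ by \eqref{params}. Hence it suffices to prove the claim for $T=\emptyset$ and all $d$.

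Let $a$ be a chain index of $Z$, and let $I$ be the set of all other indices of $Z$. After conjugating $Z$ if necessary, we may assume that the legs at $a$ are positive. Then $Z=g_aW$, where the monomial $W$ does not contain $a$, and $g_x$ is one of
\begin{equation}\label{cases}
\cG_{ux}\cG_{xv},\qquad \cG_{xu}\cG_{xv},\qquad \cG_{ux}\cG_{vx},\qquad \cG_{xx},
\end{equation}
with $u,v\in I$, possibly equal. In these four cases let $\Sigma=(\sigma_{xy})$ be $S$, $R$, $R^\top$ and $S$ respectively. Put
\[
f_x:=\E\,g_xW\quad(x\notin I),\qquad \Theta:=\Psi^d\Phi^{k-1}.
\]
For $x\notin I$ the monomial $g_xW$ has at least $k-1$ chain indices in $I$, so $f_x\prec\Theta$ by the induction hypothesis. We have to prove that $f_a\prec\Phi\Theta$.

\medskip\noindent
\textbf{Step (i): removing row $x$.}
For $x\notin I$ let $\widehat g_x:=(m/G_{xx})^{n}g_x$, where $n\in\{1,2\}$ is the degree of $g_x$. We claim that, for distinct $x,y\notin I$,
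\begin{equation}\label{compare}
\E\,\widehat g_xW^{(x)}=f_x+O_\prec(\Psi\Theta),\qquad
\E\,g^{(x)}_yW^{(x)}=f_y+O_\prec(\Psi\Theta).
\end{equation}
To see this, expand the entries of $\cG^{(x)}$ as in \eqref{remove}, and use
\[
\frac m{G_{xx}}=\sum_{l=0}^{K-1}\Bigl(-\frac{\cG_{xx}}m\Bigr)^l+O_\prec(\Psi^K).
\]
The leading terms are $g_xW$ and $g_yW$. Every other monomial has degree at least $d+1$ and differs from the leading one only by additional legs at $x$. It thus has at least $k-1$ chain indices in $I$, and the induction hypothesis bounds its expectation by $\Psi\Theta$.

\medskip\noindent
\textbf{Step (ii): integrating over row $x$.}
In the first case of \eqref{cases}, the identities \eqref{row} give
\[
P_x\widehat g_x=m^2P_x\sum_{y,y'\ne x}G^{(x)}_{uy}h_{yx}h_{xy'}G^{(x)}_{y'v}
=m^2\sum_{y\ne x}s_{xy}G^{(x)}_{uy}G^{(x)}_{yv}.
\]
In the second and third cases they give, in the same way,
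\[
P_x\widehat g_x=m^2\sum_{y\ne x}r_{xy}G^{(x)}_{yu}G^{(x)}_{yv}
\qquad\text{and}\qquad
P_x\widehat g_x=m^2\sum_{y\ne x}r_{yx}G^{(x)}_{uy}G^{(x)}_{vy}.
\]
In the fourth case $\widehat g_x=m^2(m^{-1}-1/G_{xx})=m^2Y_{xx}$, where $Y$ is formed with the set $\{x\}$. Hence
\[
P_x\widehat g_x=m^2\sum_{y\ne x}s_{xy}\cG^{(x)}_{yy}-m^3s_{xx}.
\]
In every case, therefore,
\begin{equation}\label{Px}
P_x\widehat g_x=m^2\sum_{y\notin I\cup\{x\}}\sigma_{xy}\,g_y^{(x)}+\cE_x,
\end{equation}
where $\cE_x$ collects the terms with $y\in I$ and, in the fourth case, the constant $-m^3s_{xx}$.

Substitute $G^{(x)}=\cG^{(x)}+m$ in $\cE_x$. Then $\cE_xW^{(x)}$ becomes a linear combination of a bounded number of monomials in $\cG^{(x)}$, with coefficients $O(M^{-1})$. Each of them has degree at least $d-2$, and has the same legs as $Z$ at all indices of $I$ except possibly one, namely $y$. It thus has at least $k-2$ chain indices. By the induction hypothesis and \eqref{params},
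\begin{equation}\label{Ex}
\E\,\cE_xW^{(x)}\prec M^{-1}\Psi^{d-2}\Phi^{k-2}\le\phi^2\,\Psi^d\Phi^{k-2}\le2\phi\,\Theta.
\end{equation}

\medskip\noindent
\textbf{Step (iii): the self-consistent equation.}
Since $W^{(x)}$ does not depend on row $x$, we have $\E\,\widehat g_xW^{(x)}=\E\,(P_x\widehat g_x)W^{(x)}$. Combining \eqref{compare}--\eqref{Ex} with $\sum_y|\sigma_{xy}|\le1$, we find
\[
f_x=m^2\sum_{y\notin I\cup\{x\}}\sigma_{xy}f_y+O_\prec(\phi\Theta)\qquad(x\notin I).
\]
For $x\in I$, define $f_x$ by the same formula without the error term. Then $f_x\prec\Theta$ for all $x$, and restoring the terms $y\in I\cup\{x\}$ changes the sum by $O_\prec(M^{-1}\Theta)$. The deterministic vector $f$ therefore satisfies
\[
\|(1-m^2\Sigma)f\|_{\ell^\infty}\prec\phi\Theta.
\]
It follows that $f_a\prec\min\{\varrho\phi,1\}\,\Theta=\Phi\Theta$, which completes the induction. \qed

\section{Charged indices: proof of Proposition \ref{prop:res}}\label{sec:res}

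Using $G^{(T)}=\cG^{(T)}+m$ and $\sum_xs_{ax}=1$, we split \eqref{Y} as
\[
Y_{ab}=\underbrace{\sum_{x,y\notin T}h_{ax}\cG^{(T)}_{xy}h_{yb}}_{\text{type 1}}
+\underbrace{m\sum_{x\notin T}\bigl(h_{ax}h_{xb}-\delta_{ab}s_{ax}\bigr)}_{\text{type 2}}
-\underbrace{\Bigl(h_{ab}+m\delta_{ab}\sum_{c\in T}s_{ac}\Bigr)}_{\text{type 3}}.
\]
Choose a type for each of the $d$ factors, and let $d_t$ be the number of factors of type $t$. Each leg $\lambda$ sits at an index $a_\lambda\in T$, which we call its \emph{base}. A leg of a factor of type 1 or 2 also has a summation index $x_\lambda\notin T$, and it carries the entry $h_{a_\lambda x_\lambda}$ or its conjugate. Partition these legs into \emph{blocks} according to the value of $x_\lambda$. The two legs of a factor of type 2 always lie in the same block.

The number of choices of types and partition is bounded, so we fix one. Its contribution is
\begin{equation}\label{factor}
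\sum_{\bx}\kappa(\bx)\,\E Z_{\bx}^{(T)},\qquad \kappa(\bx):=\E\prod_{j=1}^pQ_{A_j}U_j.
\end{equation}
Here $\bx=(x_B)$ assigns distinct indices outside $T$ to the blocks $B$. The monomial $Z_{\bx}^{(T)}$ is the product of the $d_1$ entries of $\cG^{(T)}$ and its conjugate, and $U_j$ is the product of everything else that comes from $W_j$. The expectation factorizes because $Z^{(T)}_{\bx}$ is a function of $H^{(T)}$, while the $U_j$ and the operators $Q_{A_j}$ involve only the rows and columns in $T$.

\medskip\noindent
\textbf{Step (i): vanishing terms.}
Let $h$ be an entry of $H$, identified with its conjugate, and let $\E_h$ denote integration over $h$. This operator commutes with every $Q_a$. Hence $\kappa(\bx)=0$ if $h$ occurs in only one $U_j$ and $\E_hU_j=0$. We may therefore assume the following.
\begin{itemize}
\item[(a)] Every base that occurs in a block $B$ occurs there at least twice. Otherwise some entry $h_{ax_B}$ would occur exactly once, as a linear factor.
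\item[(b)] Every factor of type 2 lies in a block of size at least three. Otherwise, by (a), it would be a multiple of the centred variable $|h_{ax_B}|^2-s_{ax_B}$, and $h_{ax_B}$ would occur nowhere else.
\item[(c)] If a factor of type 3 has two different bases, then another factor of type 3 has the same two bases. Otherwise some entry $h_{ab}$ would occur exactly once, as a linear factor.
\end{itemize}

\medskip\noindent
\textbf{Step (ii): the sum of the coefficients.}
By H\"older's inequality, the bound $\|Q_aU\|_{p}\le2\|U\|_p$, and \eqref{model},
\[
|\kappa(\bx)|\le CM^{-d_3/2}\prod_B\prod_{\lambda\in B}s_{a_\lambda x_B}^{1/2}.
\]
By (a), each block contains two legs at the same index $a$. They contribute $s_{ax_B}$, whose sum over $x_B$ is at most one. Every other leg contributes at most $M^{-1/2}$. Thus
\begin{equation}\label{kappa}
\sum_{\bx}|\kappa(\bx)|\le CM^{-L/2},\qquad L:=d_3+\sum_B(|B|-2).
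\end{equation}

\medskip\noindent
\textbf{Step (iii): the degree and the chain indices of $Z_{\bx}$.}
Call a base \emph{exceptional} if it occurs in a factor of type 3 or in a block of size at least three. A block with $|B|\ge3$ contains at most $\lfloor|B|/2\rfloor\le|B|-2$ factors of type 2, and by (a) it contains at most that many different bases. By (c), the factors of type 3 have at most $d_3$ different bases. Together with (b), this shows that $d_2+d_3\le L$ and that there are at most $L$ exceptional bases.

Consider a base of nonzero charge that is not exceptional. All its legs belong to factors of type 1, and by (a) the blocks group these legs into pairs. As the charge is nonzero, one such pair $B$ consists of two legs of equal sign. The indices in $\bx$ are distinct, so $x_B$ is a chain index of $Z_{\bx}$. Different bases give different blocks.

Hence $Z_{\bx}$ has degree $d_1\ge d-L$ and at least $k-L$ chain indices. By Proposition \ref{prop:chain}, \eqref{kappa} and \eqref{params}, the contribution \eqref{factor} is stochastically dominated by
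\[
M^{-L/2}\,\Psi^{d-L}\Phi^{k-L}\le2^L\,\Psi^d\Phi^k.
\]
Since $L$ is bounded, the proof is complete. \qed

\section{High moments and the proof of Theorem \ref{thm:main}}\label{sec:moments}

For $i\in V_s$ let $\theta_i:=\Psi^{\ind{i\in F}}\Phi^{\ind{i\in V_c}}$, and note that $\theta_i\ge\Psi\Phi$. The claimed bound is $\Theta:=\Psi^{\deg(\Delta)}\prod_i\theta_i$. By \eqref{moments} it suffices to prove $\E|X|^p\prec\Theta^p$ for each fixed even $p$. We have
\begin{equation}\label{pth}
\E|X|^p=\sum_{\ba^1}^{(\bmu)*}\cdots\sum_{\ba^p}^{(\bmu)*}w(\ba^1)\cdots w(\ba^p)\;\E\prod_{j=1}^pQ_{A_j}Z_j,
\end{equation}
where $A_j:=\{a^j_i:i\in F\}$, and $Z_j$ is $\cZ_{\ba^j}$ for odd $j$ and its complex conjugate for even $j$. Partition the \emph{labels} $(i,j)\in V_s\times\{1,\dots,p\}$ into classes according to the value of $a_i^j$. The number of partitions is bounded, so we fix one. A label is \emph{lone} if its class is a singleton. Let $L$ be the number of labels that are not lone.

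\medskip\noindent
\textbf{Step (i): the total weight.}
Let $I_j$ be the set of $i\in V_s$ such that the class of $(i,j)$ contains a label $(i',j')$ with $j'<j$. Sum first over $\ba^p$, then over $\ba^{p-1}$, and so on. In the sum over $\ba^j$ the coordinates in $I_j$ are fixed, so by \eqref{weight} it contributes at most $M^{-|I_j|}$. The labels in a class have different values of $j$. A class of size $n\ge2$ therefore contributes $n-1\ge n/2$ to $\sum_j|I_j|$. We conclude that the terms of \eqref{pth} with the given partition have total weight at most $M^{-L/2}$.

\medskip\noindent
\textbf{Step (ii): the expectation.}
We claim that for each of these terms
\begin{equation}\label{claim}
\E\prod_{j=1}^pQ_{A_j}Z_j\prec\Theta^p\,(\Psi\Phi)^{-L}.
\end{equation}
Let $T$ consist of all indices $a_i^j$ and all external indices. Expand every factor by \eqref{in}, with $K>p(\deg(\Delta)+2|V_s|)$. Terms containing a remainder contribute $O_\prec(\Theta^p)$. In each of the other terms, whose number and coefficients are bounded, every $Z_j$ has been replaced with a monomial $W_j$ in $Y$.

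Fix such a term. For $a\in T$, let $n_a$ be the total number of occurrences of $a$ as an intermediate index of a path in \eqref{in}, and let $q(a)$ be the charge of $a$ in $W_1\cdots W_p$. Each such occurrence raises the degree by one and changes the charge of $a$ by $\pm2$. Proposition \ref{prop:res} gives
\begin{equation}\label{local}
\E\prod_{j=1}^pQ_{A_j}W_j\prec\Psi^{p\deg(\Delta)}\prod_{a\in T}\Psi^{n_a}\Phi^{\ind{q(a)\ne0}}.
\end{equation}
Now let $a=a_i^j$ for a lone label $(i,j)$. This index occurs in no $Z_{j'}$ with $j'\ne j$, and its charge in $Z_j$ is $\pm q_i$. There are three cases.
\begin{itemize}
\item If $n_a<\ind{i\in F}$, then $a\in A_j$ and no $W_{j'}$ with $j'\ne j$ contains $a$. By the observation after \eqref{Y}, the factors $Q_{A_{j'}}W_{j'}$ with $j'\ne j$ do not depend on row $a$. Since $P_aQ_{A_j}=0$, the left-hand side of \eqref{local} vanishes.
\item If $n_a=\ind{i\in F}$, then $q(a)=\pm q_i$ for $i\notin F$ and $q(a)=\pm q_i\pm2$ for $i\in F$. By Definition \ref{def:charged}, $q(a)\ne0$ whenever $i$ is charged. The factor belonging to $a$ in \eqref{local} is thus at most $\theta_i$.
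\item If $n_a>\ind{i\in F}$, then this factor is at most $2\theta_i$, because $\Psi\le\min\{1,2\Phi\}$.
\end{itemize}
All remaining factors in the product over $T$ are at most one. Hence a nonvanishing term is stochastically dominated by
\[
\Psi^{p\deg(\Delta)}\prod_{(i,j)\text{ lone}}\theta_i\le\Theta^p(\Psi\Phi)^{-L},
\]
which proves \eqref{claim}.

\medskip
By the two steps and \eqref{params}, the contribution of each partition to \eqref{pth} is stochastically dominated by $M^{-L/2}(\Psi\Phi)^{-L}\Theta^p\le2^L\Theta^p$. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:variant}}\label{sec:variant}

Let $A:=\{a_i:i\in V_s\}$, and let $T$ be the union of $A$ and the set of external indices. Expand $\cZ_{\ba}$ by \eqref{in}, with $K>\deg(\Delta)+|V_s|$, into monomials $W$ in $Y$. If $i$ is charged, then either $a_i$ occurs as an intermediate index, which raises the degree, or $a_i$ has charge $q_i\ne0$ in $W$. As $\Psi\le2\Phi$, it suffices to show that $P_AW\prec\Psi^d\Phi^k$ whenever $W$ has degree $d$ and has $k$ indices of nonzero charge in $A$. By \eqref{moments}, this amounts to
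\begin{equation}\label{variant}
\E\prod_{j=1}^pP_AW_j\prec\Psi^{pd}\Phi^{pk}
\end{equation}
for even $p$, where the $W_j$ are alternately $W$ and $\overline W$.

We follow Section \ref{sec:res} with $P_A$ in place of $Q_{A_j}$, but we declare the base of a leg of $W_j$ at $a\in A$ to be the pair $(a,j)$. Bases outside $A$ are unchanged. If the entry $h$ lies in a row or column of $A$, then $P_A=P_A\E_h$. In this case $\E_hU_j=0$ forces $\kappa(\bx)=0$, even if $h$ also occurs in some other $U_{j'}$. Properties (a)--(c) therefore hold for the new bases, and Steps (ii) and (iii) of that section apply word for word. There are at least $pk$ bases of nonzero charge, and \eqref{variant} follows. \qed

\appendix

\section{The coefficient $\varrho$ for general complex entries}\label{app}

We show that, without an assumption on $R$, one cannot replace $\varrho$ with $\varrho_S$ in Theorem \ref{thm:main}. The example is a purely imaginary Wigner matrix, whose reflection symmetry also requires separate treatment in \cite{CES}.

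To verify \eqref{hyp} we use the following special case of the local semicircle law \cite[Theorem 2.3]{EKYY4}, which makes no assumption on $R$. Suppose that \eqref{model} holds, that $S$ is irreducible, and that $\varrho_S$ is bounded on $\{\ii\eta:0<\eta\le10\}$. Then $\Lambda(\ii\eta)\prec(M\eta)^{-1/2}$ for $M^{-1+\gamma}\le\eta\le10$.

Let $h_{ii}=0$, and for $i<j$ let $h_{ij}=\pm\ii(N-1)^{-1/2}$ with independent uniform signs. Then $M=N-1$ and $R=-S$. If $\Pi$ is the matrix with all entries equal to $1/N$, we have
\[
(1-m^2S)^{-1}=\frac{\Pi}{1-m^2}+\frac{1-\Pi}{1+m^2/(N-1)}.
\]
On the imaginary axis $-1<m^2<0$, so that $\varrho_S\le5$ for $N\ge3$. Take $z=\ii N^{-1/2}$. Then \eqref{hyp} holds with $\Psi=N^{-1/4}$, and $\varrho_S\phi\le CN^{-1/4}$.

Consider $X=N^{-1}\sum_{a\ne\mu}G_{\mu a}^2$. Its summation vertex is charged, so the theorem with $\varrho_S$ would give $X\prec N^{-3/4}$. However, $\overline H=-H$ and $\bar z=-z$, so all entries of $G$ are purely imaginary. The identity $GG^*=(G-G^*)/(2\ii\eta)$ now yields
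\[
X=-\frac1N\sum_{a\ne\mu}|G_{\mu a}|^2=-\frac{\im G_{\mu\mu}}{N\eta}+\frac{|G_{\mu\mu}|^2}{N}=-N^{-1/2}\im m+O_\prec(N^{-3/4}).
\]
Since $\im m\to1$, the bound $X\prec N^{-3/4}$ fails.

\end{document}
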